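\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{SPARSE RANDOM MATRICES AND REVERSAL OF PATHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Khorunzhy's theorem on the norm of
a dilute Wigner matrix of size $N$ with about $p$ non-zero entries in each
row. Suppose that before dilution the entries have unit variance, vanishing
odd moments, and $2k$-th moments at most $k^{\delta k}$. Then the norm
divided by $\sqrt p$ tends to $2$ in probability when
$p\gg(\log N)^{\max(1,\delta)}$. The original statement requires an
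exponent greater than $1+2\delta$.

The proof uses the moment method without classifying the paths. Each path is
multiplied by a factor that turns into its reciprocal when the path is run
backwards. This can only increase the sum over paths, and the new sum can be
estimated one step at a time.
\end{abstract}

\noindent{\it AMS Classification numbers (2020):} 60B20 (primary), 15B52, 05C30 (secondary).

\noindent{\it Key words:} sparse random matrices; spectral norm; moment method; time reversal.

\section{Introduction}

By Wigner's semicircle law \cite{W}, all but a vanishing fraction of the
eigenvalues of a large normalized symmetric matrix with independent entries
lie in $[-2,2]$. F\"uredi and Koml\'os \cite{FK} for bounded entries, and Bai
and Yin \cite{BY} under optimal moment conditions, showed that the norm of
such a matrix tends to $2$.

The same questions arise when most of the entries are erased at random. Let
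$a(x,y)$ and $d(x,y)$, $1\le x\le y\le N$, be jointly independent real random
variables, where $d(x,y)$ equals $1$ with probability $p/N$ and $0$
otherwise. Throughout, $p=p(N)$ and $1\le p\le N$. The \emph{dilute Wigner
matrix} $A=A_N^{(p)}$ is defined by
\begin{equation}\label{model}
A(x,y)=A(y,x)=\frac{1}{\sqrt p}\,a(x,y)\,d(x,y),\qquad x\le y .
\end{equation}

The semicircle law survives the dilution whenever $p\to\infty$ \cite{KKPS},
but the norm is more sensitive. Khorunzhy \cite{K} proved that $\|A\|\to2$
when $p$ exceeds a suitable power of $\log N$, and that for random signs
$\|A\|\to\infty$ when $p\le(\log N)^{1-\delta}$. For bounded entries it is
now known that $p\gg\log N$ suffices \cite{BBK,LHY}, and the window
$p\asymp\log N$ is understood as well \cite{ADK,TY}.

The purpose of this paper is to prove Khorunzhy's results by a simpler
argument. It uses no earlier result on random matrices. Its probabilistic
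tools are the inequalities of Markov and Chebyshev.

\section{Main results and scheme of the proof}

As in \cite{K}, the variables $a(x,y)$ need not be identically distributed,
and for all $x\le y$ and $j\ge1$ we assume
\begin{equation}\label{basic}
\E\,a(x,y)^{2j-1}=0,\qquad \E\,a(x,y)^2=1 .
\end{equation}
We write $V_{2j}=\sup_{x,y}\E\,a(x,y)^{2j}$.

\begin{theorem}\label{main}
Assume \eqref{basic}, and let $L\ge1$ and $\gamma\ge1$ be constants such that
\begin{equation}\label{growth}
V_{2j}\le L^{j-1}j^{\gamma j}\qquad\text{for all } j\ge1 .
\end{equation}
If $p/(\log N)^{\gamma}\to\infty$ as $N\to\infty$, then $\|A\|\to2$ in
probability.
\end{theorem}

\noindent{\it Remarks.}

1. Theorem 2.1 of \cite{K} assumes that $V_{2j}\le j^{\delta j}$ and that
$p/(\log N)^{1+\delta'}\to\infty$ with $\delta'>2\delta>0$. It follows on
taking $L=1$ and $\gamma=\max(1,\delta)<1+\delta'$. The case
$V_{2j}\le U^{2j}$, also considered there, corresponds to $L=U^4$ and
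$\gamma=1$.

2. For every $\eps>0$ the proof gives
\begin{equation}\label{tail}
\Prob\{\|A\|>2(1+\eps)\}\le N(1+\eps)^{-k},\qquad
k=\Big\lfloor \frac12\Big(\frac{\eps p}{4L}\Big)^{1/\gamma}\Big\rfloor .
\end{equation}
Under the conditions of the theorem $k/\log N\to\infty$, so this bound is
summable in $N$. Hence $\limsup\|A\|\le2$ almost surely, however the matrices
are placed on a common probability space.

\medskip
The next statement contains Theorem 2.2 of \cite{K}.

\begin{theorem}\label{converse}
Let $a(x,y)=\pm1$ with equal probabilities. If $p/\log N\to0$, then
$\Prob\{\|A\|>R\}\to1$ for every $R>0$.
\end{theorem}

Let $M_{2k}=N^{-1}\E\Tr A^{2k}$, and let $t_k=\frac1{k+1}\binom{2k}{k}$ be the
Catalan number. We deduce Theorem \ref{main} from one estimate, which holds
under \eqref{basic} and \eqref{growth} for all $N$, $p$ and $k\ge1$:
\begin{equation}\label{moment}
M_{2k}\le t_k\Big(1+\frac{4L(2k)^{\gamma}}{p}\Big)^{k}.
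\end{equation}

The moment $M_{2k}$ is a sum over closed paths that use each edge an even
number of times. Half of the steps of such a path open an edge, and the other
half close one. The classical obstacle is that a path which intersects itself
may have many open edges at its current vertex, and so many ways to make a
closing step. In \cite{FK,SS} this is handled by encoding or classifying the
self-intersections. In \cite{K} the paths are obtained by gluing vertices of
rooted trees, and the trees with a vertex of large degree are then enumerated.

Later proofs go around the obstacle. Bandeira and van Handel \cite{BH} compare
the paths, shape by shape, with those of a smaller Gaussian matrix, whose
norm they bound by Slepian's lemma and Gaussian concentration. Lata{\l}a, van
Handel and Youssef \cite{LHY} extend the comparison to sparse matrices.
Benaych-Georges, Bordenave and Knowles \cite{BBK} combine an Ihara--Bass
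formula with an enumeration of non-backtracking paths. Recently Bandeira,
Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} obtained sharp norm
bounds for Gaussian matrices by a short argument with creation and
annihilation operators. Their method is the closest to ours, and we explain
the relation in Section 7. To apply it to \eqref{model}, one must still pass
from Gaussian entries to dilute ones.

We work directly with \eqref{model} and use three observations.
\begin{itemize}
\item[(i)] The high moments of the entries can be absorbed by pairing the
steps of a path. The resulting weight does not change when the path is
reversed.
\item[(ii)] Reversal lets us move the cost of having many open edges at a
vertex from the closing steps that leave it to the opening steps that enter it.
\item[(iii)] At an opening step this cost is harmless, because there are $N$
possible destinations and the open edges have at most $2k$ endpoints in all.
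\end{itemize}
Observation (i) is the subject of Section 3. In Section 4 we establish (ii)
and (iii) and obtain \eqref{moment}. Sections 5 and 6 contain the proofs of
the two theorems.

\section{Paired paths and their weights}

Fix $k\ge1$. An \emph{edge} is a set $\{x,y\}\subset\{1,\dots,N\}$, where
$x=y$ is allowed. A \emph{path} is a sequence $W=(y_0,\dots,y_{2k})$ in
$\{1,\dots,N\}$ with $y_{2k}=y_0$. Its $i$-th step uses the edge
$\{y_{i-1},y_i\}$. With $A(W)=\prod_{i=1}^{2k}A(y_{i-1},y_i)$ we have
\begin{equation}\label{trace}
\Tr A^{2k}=\sum_W A(W).
\end{equation}

A \emph{paired path} $P$ is a path together with a partition of its steps
$1,\dots,2k$ into $k$ pairs, such that the two steps of each pair use the same
edge. If $P$ uses exactly $l$ distinct edges, its \emph{weight} is
\begin{equation}\label{weight}
w(P)=N^{-l}u^{k-l},\qquad\text{where }\ u=\frac{2L(2k)^{\gamma-1}}{p}.
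\end{equation}

\begin{proposition}\label{pairs}
$NM_{2k}\le\sum_P w(P)$.
\end{proposition}

\begin{proof}
For $1\le j\le k$ we have
\[
j^j\le j(j+1)\cdots(2j-1)=2^{j-1}(2j-1)!!
\qquad\text{and}\qquad
j^j\le 2^{j-1}j^{j-1}\le(2k)^{j-1}.
\]
Hence \eqref{model} and \eqref{growth} give
\[
\E A(x,y)^{2j}\le\frac1N\Big(\frac Lp\Big)^{j-1}j^j\,(j^j)^{\gamma-1}
\le(2j-1)!!\;\frac{u^{j-1}}N .
\]
If $W$ uses some edge an odd number of times, then $\E A(W)=0$. Otherwise it
uses $l$ distinct edges $2j_1,\dots,2j_l$ times, with $j_1+\dots+j_l=k$, and
by independence
\[
\E A(W)\le N^{-l}u^{k-l}\prod_{h=1}^l(2j_h-1)!!\,.
\]
The last product is the number of ways to make $W$ into a paired path.
\end{proof}

\section{Reversal and summation of paths}

Let $P$ be a paired path. In a pair $\{r<s\}$ we call $r$ the \emph{opening}
step and $s$ the \emph{closing} step. The pair is \emph{open at time $i$} if
$r\le i<s$. Let $D_i(y)$ be the number of pairs open at time $i$ whose edge
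contains $y$. There are $k$ pairs, and each edge has at most two endpoints, so
\begin{equation}\label{ends}
\sum_{y=1}^N D_i(y)\le2k .
\end{equation}
Write $D_i=D_i(y_i)$ for the value at the current vertex, and define
\begin{equation}\label{rho}
\rho(P)=\prod_{\text{pairs }\{r<s\}}\frac{D_r}{D_{s-1}} .
\end{equation}
Both $D_r$ and $D_{s-1}$ are at least $1$, since each counts the pair
$\{r,s\}$ itself.

\begin{proposition}\label{reversal}
$\sum_P w(P)\le\sum_P w(P)\rho(P)$.
\end{proposition}

\begin{proof}
Let $\bar P$ be $P$ run backwards. Thus $\bar y_i=y_{2k-i}$, and the pair
$\{r<s\}$ becomes $\{2k+1-s<2k+1-r\}$. The new pair is open at time $i$
exactly when the old one is open at time $2k-i$. Therefore
$\bar D_i=D_{2k-i}$, and the new pair contributes
$\bar D_{2k+1-s}/\bar D_{2k-r}=D_{s-1}/D_r$ to $\rho(\bar P)$. So
$\rho(\bar P)=1/\rho(P)$. Also $w(\bar P)=w(P)$, since the same edges are
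used. As $P\mapsto\bar P$ is a bijection,
\[
\sum_P w(P)\rho(P)=\sum_P w(P)\,\frac{\rho(P)+\rho(P)^{-1}}2\ge\sum_P w(P).
\qedhere
\]
\end{proof}

\begin{proposition}\label{summation}
$\sum_P w(P)\rho(P)\le N\,t_k\,\Theta^k$, where $\Theta=1+2k/N+3ku$.
\end{proposition}

\begin{proof}
There are $N$ choices of $y_0$. There are $t_k$ choices of the set of opening
steps, because every initial segment of $1,\dots,2k$ contains at least as many
opening steps as closing ones. Fix both choices.

The first use of any edge is an opening step. So \eqref{weight} and
\eqref{rho} give $w(P)\rho(P)=f_1f_2\cdots f_{2k}$, where
\[
f_i=\begin{cases}
1/D_{i-1}&\text{if step $i$ is closing,}\\
D_i/N&\text{if step $i$ is opening and its edge has not been used before,}\\
uD_i&\text{if step $i$ is opening and its edge has been used before.}
\end{cases}
\]
We build $P$ step by step. At an opening step we choose the vertex $y_i$. At
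a closing step we choose which open pair to close, that is, which unmatched
earlier step to match, and this determines $y_i$. The factor $f_i$ depends only
on the first $i$ choices. Given the first $i-1$ choices, we sum $f_i$ over the
$i$-th.

\emph{Closing step.} The edge of the chosen pair must contain $y_{i-1}$, so
there are $D_{i-1}$ choices. The sum of $f_i$ is $1$, or $0$ if there is no
choice.

\emph{Opening step.} If $y_i=y$, then $D_i=1+D_{i-1}(y)$. Let $Y$ be the set
of those $y$ for which the edge $\{y_{i-1},y\}$ has been used before. Since
there are only $k$ opening steps, $|Y|\le k$. By \eqref{ends}, the sum of
$f_i$ is at most
\[
\frac1N\sum_{y=1}^N\bigl(1+D_{i-1}(y)\bigr)+u\sum_{y\in Y}\bigl(1+D_{i-1}(y)\bigr)
\le\frac{N+2k}N+u(k+2k)=\Theta .
\]

Drop the constraint $y_{2k}=y_0$, which can only increase the total. Summing
over the choices in the order $i=2k,\dots,1$ then gives at most $\Theta^k$.
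\end{proof}

We have $ku=L(2k)^\gamma/p$ and $2k/N\le L(2k)^\gamma/p$, so
$\Theta\le1+4L(2k)^\gamma/p$. Propositions \ref{pairs}, \ref{reversal} and
\ref{summation} together prove \eqref{moment}.

\section{Proof of Theorem \ref{main}}

\emph{Upper bound.} Fix $\eps>0$ and take $k$ as in \eqref{tail}, so that
$4L(2k)^\gamma/p\le\eps$. If $k=0$, then \eqref{tail} is trivial. Otherwise we
use $\|A\|^{2k}\le\Tr A^{2k}$, Markov's inequality, \eqref{moment} and
$t_k\le4^k$ to get
\[
\Prob\{\|A\|>2(1+\eps)\}\le\frac{NM_{2k}}{4^k(1+\eps)^{2k}}\le N(1+\eps)^{-k}.
\]
This is \eqref{tail}. The right side tends to $0$ because $k/\log N\to\infty$.

\medskip
\emph{Lower bound.} In \cite{K} this half is taken from the semicircle law.
For completeness we derive it from \eqref{moment}. Now $k$ is fixed and
$N\to\infty$. By \eqref{basic} and independence, every product of entries of
$A$ has non-negative expectation.

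Among the paths in \eqref{trace} are the tours of the $t_k$ plane rooted trees
with $k$ edges, whose vertices carry distinct labels from $\{1,\dots,N\}$.
There are $t_kN(N-1)\cdots(N-k)$ such paths, and each has $\E A(W)=N^{-k}$.
Together with \eqref{moment}, this shows that $M_{2k}\to t_k$.

If two paths $W=(y_i)$ and $W'=(y'_j)$ have no common vertex, then $A(W)$ and
$A(W')$ are independent. In all other cases their covariance is at most the
non-negative number $\E[A(W)A(W')]$. Shifting both paths cyclically so that
they start at a common vertex, we obtain
\[
\Var\bigl(\Tr A^{2k}\bigr)
\le\sum_{i,j=0}^{2k-1}\ \sum_{W,W':\,y_i=y'_j}\E[A(W)A(W')]
=4k^2\,\E\sum_{x=1}^N\bigl(A^{2k}(x,x)\bigr)^2
\le4k^2NM_{4k}.
\]
By \eqref{moment}, $M_{4k}$ stays bounded. So $N^{-1}\Tr A^{2k}$ has variance
$O(1/N)$, and it tends to $t_k$ in probability.

Given $0<\eps<2$, choose $k$ with $t_k>(2-\eps)^{2k}$. This is possible
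because $t_k\ge4^k/((k+1)(2k+1))$. Since $\|A\|^{2k}\ge N^{-1}\Tr A^{2k}$, we
conclude that $\Prob\{\|A\|>2-\eps\}\to1$. \qed

\section{Proof of Theorem \ref{converse}}

As in \cite{K}, we look for a row of large Euclidean norm. Put
$n=\lfloor N/2\rfloor$ and $m=\lfloor R^2p\rfloor+1$, so that
$m\le(R^2+1)p=o(\log N)$. For large $N$ we can choose $m$ disjoint blocks
among the columns $y>n$, each with at least $N/(4m)$ columns. A row $x\le n$
has a non-zero entry in a given block with probability at least
\[
1-e^{-p/(4m)}\ge c:=1-e^{-1/(4R^2+4)}>0 .
\]
So with probability at least $c^m=N^{-o(1)}$ it has a non-zero entry in every
block, and in that case $\|A\|^2\ge\sum_yA(x,y)^2\ge m/p>R^2$. The entries
$A(x,y)$ with $x\le n<y$ are independent. Therefore
\[
\Prob\{\|A\|\le R\}\le(1-c^m)^n\le\exp\bigl(-N^{1-o(1)}\bigr)\to0 ,
\]
which proves the theorem. \qed

\section{Summary and discussion}

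The whole combinatorial part of the proof consists of three inequalities,
\[
NM_{2k}\ \le\ \sum_Pw(P)\ \le\ \sum_Pw(P)\rho(P)\ \le\ Nt_k\Theta^k .
\]
The middle one is the inequality $\rho+\rho^{-1}\ge2$, and it replaces the
analysis of self-intersections. The dilution and the tails of the entries
enter only through the number $u$. For this reason we need no truncation, no
control of the row norms, no comparison matrix and no concentration
inequality.

Several ingredients are borrowed. The division of the steps into two types
counted by $t_k$ goes back to \cite{W,FK,SS}. Bounding the variance by joining
two paths into one is an idea of \cite{SS}. Dominating the moments of the
entries by Gaussian ones and expanding in Wick pairings is standard; see
\cite{BrH} for matrices with independent entries. Degree weights combined with
a step-by-step summation of closed walks appear, for a different problem, in
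\cite{HKM}.

The factor \eqref{rho} is suggested by the operator picture used in
\cite{BKNPW}, which in turn rests on the classical Fock space representation
of Gaussian variables. Opening and closing steps correspond to creation and
annihilation. The identity $D_i=1+D_{i-1}(y_i)$ at an opening step corresponds
to the commutation relation, and reversal corresponds to taking the adjoint.
In this sense Proposition \ref{reversal} is a Schur test written on paths. Our
contribution is this path form, which we have not seen elsewhere. It needs no
operators, and it holds for every non-negative weight that is invariant under
reversal. In particular it holds for \eqref{weight}, where the cost of a step
depends on whether its edge was ever used before. This is what lets us treat
the dilute ensemble directly.

The exponent $\gamma$ in Theorem \ref{main} cannot be lowered. To see this,
let $\xi$ be a standard exponential variable, and give $a(x,y)$ the law of
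$\pm(\xi^{\gamma}/\Gamma(1+\gamma))^{1/2}$ with an independent uniform sign.
Then $V_2=1$ and $V_{2j}\le\Gamma(1+\gamma j)\le(\gamma j)^{\gamma j}$, so
\eqref{growth} holds with $L=\gamma^{2\gamma}$. If $p=o((\log N)^\gamma)$,
then for each fixed $R>0$
\[
\Prob\{|A(x,y)|>R\}
=\frac pN\exp\Bigl(-\bigl(\Gamma(1+\gamma)R^2p\bigr)^{1/\gamma}\Bigr)
\ge N^{-1-o(1)} .
\]
There are more than $N^2/2$ independent entries, so $\|A\|\to\infty$ in
probability.

The works compared in Section 2 prove more than we do in other directions.
Like \cite{K}, we rely on the vanishing of the odd moments. So our argument
does not cover the centred adjacency matrix of a sparse Erd\H os--R\'enyi
graph, which \cite{BBK,LHY} do. Nor does \eqref{moment} determine the norm in
the window $p\asymp\log N$ studied in \cite{ADK,TY}.

\end{document}
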